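\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathbb H^n}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Poincar\'e inequalities without loss of domain]{Poincar\'e and Sobolev Inequalities for Differential Forms without Loss of Domain in Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of A. Baldi, B. Franchi and P. Pansu. The sharp Poincar\'e and Sobolev inequalities for Rumin forms hold without loss of domain on Kor\'anyi balls, and on all bounded contractible $C^{1,1}$ domains. On Carnot--Carath\'eodory balls each of them fails in exactly one degree.
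\end{abstract}

\maketitle

\section{Introduction}

A Poincar\'e inequality for differential forms states that a closed form with coefficients in $L^p$ has a primitive with coefficients in $L^q$. On bounded convex domains of $\R^N$, T. Iwaniec and A. Lutoborski (\cite{IL93}) obtained such inequalities by averaging the Poincar\'e homotopy over its base point. The version with compact supports, called a Sobolev inequality, goes back to M. E. Bogovski\u{\i} (see \cite{CM10}).

In the Heisenberg group $\He$, the complex adapted to the dilations is the one of M. Rumin (\cite{Rum94}). When the primitive is a function, the inequality holds on Carnot--Carath\'eodory balls, and more generally on John domains, by the work of D. Jerison (\cite{Jer86}), of B. Franchi, G. Lu and R. L. Wheeden (\cite{FLW95}) and of N. Garofalo and D.-M. Nhieu (\cite{GN96}). The dual case of volume forms is treated in \cite{BFP24}.

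In the other degrees, A. Baldi, B. Franchi and P. Pansu (\cite{BFP22,BFP20}) proved the inequalities with sharp exponents on the whole group. They also proved them locally, with a loss of domain: the form is given on a ball and the primitive is found on a smaller one. They asked in \cite{BFP22} whether this loss can be avoided on some family of domains, for instance on the balls of a homogeneous distance. To our knowledge, no bounded domain was known to have this property for forms of degree $2\le k\le 2n$.

In this note we show that the answer depends on the distance. The method comes from the work of P. Charpentier and Y. Dupain (\cite{CD18}) on zero sets of $H^p$ functions, which builds on \cite{Var80,AC90}. To solve $dw=\vartheta$ with anisotropic estimates, they move the Poincar\'e homotopy, at each scale, by a parameter ranging over an anisotropic ball of that scale. They glue these perturbations with a partition of unity and average over the parameter. We apply this device to iterated cones, that is, to simplices. It yields an extension operator of the type of P. W. Jones (\cite{Jon81}, and \cite{GN98} for functions on $\He$) which commutes with Rumin's differential. For Euclidean Lipschitz domains such operators are constructed in \cite{HLZ12}. Averaged simplices were used in the Euclidean setting by S. Schiffer (\cite{Sch22}) and by F. Gmeineder and S. Schiffer (\cite{GS24}).

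\section{Main results}

We write $\He=\R^{2n}\times\R$, $N=2n+1$ and $Q=2n+2$. Unless otherwise stated, $\dist$ and the open balls $B(x,r)$ refer to the Kor\'anyi distance. Rumin's complex is denoted by $(E_0^\bullet,d_c)$, and the weight of $E_0^k$ is
\[
w_k=k\quad\text{if }k\le n,\qquad w_k=k+1\quad\text{if }k>n.
\]
These objects are recalled in the next section. A form is closed if $d_c\omega=0$ in the sense of distributions.

Let $\Omega$ be a bounded domain and $1\le k\le N$. We call $1<p<q<\infty$ \emph{critical exponents} in degree $k$ if
\begin{equation}\label{crit}
\frac1p-\frac1q=\frac{w_k-w_{k-1}}{Q}.
\end{equation}
The two inequalities without loss of domain are the following.
\begin{itemize}
\item[$(P_k)$] Every closed $\omega\in L^p(\Omega,E_0^k)$ is equal to $d_c\alpha$ in $\Omega$, with $\|\alpha\|_{L^q(\Omega)}\le C\|\omega\|_{L^p(\Omega)}$.
\item[$(S_k)$] Every closed $\omega\in C_c^\infty(\Omega,E_0^k)$, of integral zero if $k=N$, is equal to $d_c\alpha$, with $\alpha\in C_c^\infty(\Omega,E_0^{k-1})$ and the same estimate.
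\end{itemize}

\begin{mainthm}
Let $\Omega$ be a bounded domain in $\He$, $n\ge1$. All exponents below are critical.
\begin{enumerate}
\item If $\Omega$ is a Kor\'anyi ball, then $(P_k)$ and $(S_k)$ hold for all degrees and exponents. The same is true if $\Omega$ is contractible with $C^{1,1}$ boundary, or is the image of such a domain under a quasisymmetric homeomorphism of $\He$.
\item If $\Omega$ is convex in $\R^N$, then $(P_k)$ and $(S_k)$ hold for all degrees and exponents if and only if, for some $c>0$,
\begin{equation}\label{dens}
|\Omega\cap B(x,r)|\ge c\,r^Q,\qquad x\in\Omega,\ 0<r\le1.
\end{equation}
\item If $\Omega$ is a Carnot--Carath\'eodory ball, then, whatever the exponents, $(P_k)$ holds if and only if $k\ne2n$, and $(S_k)$ holds if and only if $k\neq2$.
\end{enumerate}
For $k\le 2n$, the assertions on $(P_k)$ remain true when $p=1$ in \eqref{crit}.
\end{mainthm}

The positive statements rest on one geometric condition. Put $\delta_\Omega(y)=\dist(y,\He\setminus\Omega)$ and, for $A\ge1$,
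\[
\Omega_A(x,r)=\{y\in B(x,Ar):\ \delta_\Omega(y)>r/A\}.
\]
Homology is always reduced, with real coefficients.

\begin{defn}\label{def}
Let $1\le m\le N$. A bounded domain $\Omega$ satisfies $(A_m)$ if its homology vanishes and if, for every $A\ge1$, there are $A'\ge A$ and $r_A>0$ with the following property. For $x\in\partial\Omega$ and $0<r<r_A$, the set $\Omega_{A'}(x,r)$ is not empty, and the inclusion $\Omega_A(x,r)\subset\Omega_{A'}(x,r)$ induces the zero map in homology in degrees $0,\dots,m-1$.
\end{defn}

The proof of the Main Theorem has two steps. The first reduces the inequalities on $\Omega$ to the known ones on a larger ball:

\begin{thm}\label{ext}
Let $\Omega$ satisfy $(A_m)$ and let $U\supset\overline\Omega$ be a bounded open set. There are linear operators $\mathcal E:L^1(\Omega,E_0^k)\to L^1(U,E_0^k)$, $0\le k\le m$, such that:
\begin{enumerate}
\item $\mathcal E\omega=\omega$ in $\Omega$;
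\item $\|\mathcal E\omega\|_{L^p(U)}\le C\|\omega\|_{L^p(\Omega)}$ for $1\le p\le\infty$;
\item $\mathcal E\omega$ is closed in $U$ if $\omega$ is closed in $\Omega$, and $d_c\mathcal E\omega=\mathcal Ed_c\omega$ if $k<m$ and $d_c\omega\in L^1(\Omega)$.
\end{enumerate}
\end{thm}

The second is an obstruction located at the poles of the Carnot--Carath\'eodory ball. As usual, $q'$ is the conjugate exponent of $q$.

\begin{thm}\label{fail}
Let $\Omega$ be a Carnot--Carath\'eodory ball and let $1\le p<q<\infty$ satisfy \eqref{crit} with $k=2n$. There is no constant $C$ such that
\begin{equation}\label{link}
\Big|\int_\Omega\alpha\wedge\Psi\Big|\le C\,\|d_c\alpha\|_{L^p(\Omega)}\|\Psi\|_{L^{q'}(\Omega)}
\end{equation}
for all $\alpha\in C^\infty(\Omega,E_0^{2n-1})$ and all closed $\Psi\in C_c^\infty(\Omega,E_0^2)$.
\end{thm}

\begin{rem}
The proof of Theorem \ref{ext} applies unchanged to the de Rham complex of $\R^N$, with $w_k=k$ and $Q=N$. It uses the fact that each $E_0^k$ has a single weight, so it does not cover general Carnot groups. We do not claim that $(A_m)$ is necessary for non convex domains.
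\end{rem}

Condition $(A_m)$ is verified for our domains in Section \ref{sec:dom}. Theorems \ref{ext} and \ref{fail} are proved in Sections \ref{sec:ext} and \ref{sec:fail}, and the Main Theorem is deduced in Section \ref{sec:main}.

\section{Geometry of the Heisenberg group and Rumin's complex}

With $z=(\xi,\eta)\in\R^n\times\R^n$, the group law and the Kor\'anyi norm are
\[
(z,t)\cdot(z',t')=\big(z+z',\,t+t'+\tfrac12(\xi\cdot\eta'-\eta\cdot\xi')\big),\qquad\|(z,t)\|=(|z|^4+16t^2)^{1/4},
\]
and $\dist(a,b)=\|a^{-1}\cdot b\|$. We call \emph{similarities} the maps $T_{a,r}(z,t)=a\cdot(rz,r^2t)$. Similarities and right translations are affine maps of $\R^N$. In particular $B(a,r)=T_{a,r}B(0,1)$ is convex, with volume proportional to $r^Q$. On bounded sets,
\begin{equation}\label{comp}
|a-b|\lesssim\dist(a,b)\lesssim|a-b|^{1/2}.
\end{equation}
Since $\dist(a,T_{a,r}b)=r\|b\|$, the points of a closed set which are nearest to an exterior point lie on its boundary.

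We use the following standard covering.

\begin{lem}\label{cover}
Let $\rho$ be a $\frac1{100}$-Lipschitz function on $\He$ with $\inf\rho>0$. There are balls $B_i=B(a_i,r_i)$, $r_i=\rho(a_i)$, such that the $B(a_i,r_i/10)$ are disjoint and the $B(a_i,r_i/2)$ cover $\He$. The $B_i$ have bounded overlap, and $r_i\le2r_l$ if $B_i$ meets $B_l$. There is a partition of unity $\Phi_i\in C_c^\infty(B_i)$ such that each derivative of $\Phi_i\circ T_{a_i,r_i}$ is bounded independently of $i$ and $\rho$.
\end{lem}

\begin{proof}
Take a maximal disjoint family of balls $B(a,\rho(a)/10)$. Maximality and the Lipschitz condition give the covering property and the comparison of the radii. Comparing volumes gives the bounded overlap. Finally, divide the functions $\varphi\circ T_{a_i,r_i}^{-1}$ by their sum, where $\varphi\in C_c^\infty(B(0,1))$ is nonnegative and equal to $1$ on $B(0,1/2)$.
\end{proof}

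The $E_0^k$ are left invariant subbundles of $\Lambda^kT^*\He$, equipped with left invariant norms. We need only the following facts (\cite{Rum94,Rum99}, see also \cite{BFP22,Pan16}).

\begin{lem}\label{rumin}
There are differential operators $\iota$, from Rumin forms to ordinary forms, $\Pi$, in the other direction, and $h$, of degree $-1$ on ordinary forms, such that:
\begin{enumerate}
\item $d\iota=\iota d_c$, $d_c\Pi=\Pi d$, $\Pi\iota=I$ and $I-\iota\Pi=dh+hd$. In degrees $0$ and $N$, $\iota$ and $\Pi$ are the identity.
\item $\iota$, $\Pi$ and $d_c$ commute with pull-back by similarities. The map $T_{a,r}^*$ multiplies left invariant sections of $E_0^k$ by $r^{w_k}$, so that $|T_{a,r}^*\omega|=r^{w_k}|\omega|\circ T_{a,r}$.
\item The wedge product is a nondegenerate pairing between $E_0^k$ and $E_0^{N-k}$, and $\iota\alpha\wedge\iota\beta=\alpha\wedge\beta$ in these degrees.
\end{enumerate}
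\end{lem}

By (1), Rumin's complex computes the de Rham cohomology of any open set, with or without compact supports. By (2), left invariant Rumin forms are closed, because $w_{k+1}\ne w_k$. By (1) and (3), $\int d_c\alpha\wedge\beta=\pm\int\alpha\wedge d_c\beta$ if one of the forms is smooth with compact support.

The inequality with loss of domain reads as follows.

\begin{thm}[\cite{BFP22}, and \cite{BFP20} for $p=1$]\label{bfp}
Let $1\le k\le N$ and let $1\le p<q<\infty$ satisfy \eqref{crit}, with $k\le2n$ if $p=1$. There are $\lambda>1$ and $C$ such that, for $R>0$, every closed $\omega\in L^p(B(0,\lambda R),E_0^k)$ is equal to $d_c\alpha$ in $B(0,R)$, with
\[
\|\alpha\|_{L^q(B(0,R))}\le C\|\omega\|_{L^p(B(0,\lambda R))}.
\]
\end{thm}

\section{Some properties of condition $(A_m)$}\label{sec:dom}

We first remove the restrictions on $x$ and $r$ in Definition \ref{def}.

\begin{lem}\label{all}
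Let $\Omega$ satisfy $(A_m)$ and let $R>0$. For every $A$, one can choose $A'$ so that the property of Definition \ref{def} holds for all $x\in\overline\Omega$ and $0<r\le R$.
\end{lem}

\begin{proof}
If $\delta_\Omega(x)\ge2Ar$, then $\Omega_A(x,r)=B(x,Ar)$ is convex and not empty. Otherwise there is $x'\in\partial\Omega$ with $\dist(x,x')<2Ar$, and
\[
\Omega_A(x,r)\subset\Omega_{3A}(x',r)\subset\Omega_{(3A)'}(x',r)\subset\Omega_{(3A)'+2A}(x,r).
\]
This settles the case $r<r_{3A}$. For $r_{3A}\le r\le R$, all the sets $\Omega_A(x,r)$ lie in one compact polyhedron of $\Omega$. Its homology has finite dimension and vanishes in $\Omega$, hence in some nonempty compact subset of $\Omega$. This subset lies in every $\Omega_{A'}(x,r)$ when $A'$ is large.
\end{proof}

By the \emph{Euclidean depth} of a point of an open set we mean its Euclidean distance to the complement. After a rescaling, \eqref{comp} converts lower bounds on the Euclidean depth into lower bounds on $\delta_\Omega$, and conversely.

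\begin{lem}\label{graph}
For $M\ge1$ there is $\kappa\in(0,1)$ with the following property. Let $x\in\partial\Omega$ and $\varrho=Ar/\kappa$. Assume that $T_{x,\varrho}^{-1}\Omega\cap B(0,1)=\{f<0\}$, where $f$ is $C^1$ on $B(0,1)$, $|\nabla f|\le M$ and $\partial_ef\ge1/M$ for a constant unit vector $e$. Then $\Omega_{A'}(x,r)$ is not empty and $\Omega_A(x,r)$ can be contracted in it, with $A'$ depending only on $A$ and $M$.
\end{lem}

\begin{proof}
We work in the rescaled domain. We have $f(0)=0$, and $B(0,1)$ contains the Euclidean ball of radius $1/5$. Let $W=\{|a|<1/(20M^2)\}$ and choose $\kappa$ so that $B(0,\kappa)\subset W$. The point $y=-e/10$ satisfies $f(y)\le-1/(10M)$, so its Euclidean depth is at least $1/(10M^2)$.

For $a\in W$, the derivative of $f$ along $y-a$ is at most $-1/(10M)+M|a|<0$. If $a$ has Euclidean depth at least $\varepsilon$, with $\varepsilon\le1/10$, then $f(a+\varepsilon e)\le0$, so $f(a)\le-\varepsilon/M$. This bound persists on the segment $[a,y]$, whose points therefore have Euclidean depth at least $\varepsilon/M^2$. We conclude by \eqref{comp}.
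\end{proof}

\begin{prop}\label{examples}
The following bounded domains satisfy $(A_N)$:
\begin{enumerate}
\item convex domains satisfying \eqref{dens};
\item contractible domains with $C^{1,1}$ boundary;
\item images of domains satisfying $(A_N)$ under quasisymmetric homeomorphisms of $\He$.
\end{enumerate}
\end{prop}

For homology of degree zero, (2) is contained in the results of R. Monti and D. Morbidelli (\cite{MM05}).

\begin{proof}
(1) The set $\{\delta_\Omega\ge\varepsilon\}=\bigcap_{b\in B(0,\varepsilon)}\Omega\cdot b^{-1}$ is convex, since right translations are affine. Hence every $\Omega_A(x,r)$ is convex. By continuity \eqref{dens} holds for $x\in\partial\Omega$, so the convex set $T_{x,r}^{-1}\Omega\cap B(0,1)$ has volume at least $c$. It thus contains a Euclidean ball of fixed radius, and $\Omega_{A'}(x,r)\ne\emptyset$ for $A'$ large.

(2) Let $\rho$ be a $C^{1,1}$ defining function and $x\in\partial\Omega$. Let $(u,v)\in\R^{2n}\times\R$ be the gradient at $0$ of $b\mapsto\rho(x\cdot b)$. Then $|u|+|v|\simeq1$, and $G=\rho\circ T_{x,\varrho}$ satisfies, on $B(0,1)$ and uniformly in $x$,
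\[
\nabla_zG=\varrho\,(u+O(\varrho)),\qquad\partial_tG=\varrho^2(v+O(\varrho)).
\]
Fix a large constant $M_0$ and let $\varrho$ be small. If $|u|\ge M_0\varrho$, take $f=G/(\varrho|u|)$ and $e=(u/|u|,0)$. Otherwise $|v|\simeq1$, and we take $f=G/\varrho^2$ and $e=(0,v/|v|)$. In both cases Lemma \ref{graph} applies, with $M$ independent of $x$ and $\varrho$.

(3) Let $F$ be quasisymmetric with control function $\phi$, which means that $\dist(a,b)\le\tau\dist(a,b')$ implies $\dist(Fa,Fb)\le\phi(\tau)\dist(Fa,Fb')$. Let $x\in\partial\Omega$, $a\neq x$, $r=\dist(x,a)$ and $r'=\dist(Fx,Fa)$. For $y\in\Omega_A(x,r)$ and $b\notin\Omega$, we have $r/A<\dist(x,y)<Ar$ and $\dist(y,x)\le A^2\dist(y,b)$. Therefore
\[
\dist(Fx,Fy)\le\phi(A)r',\qquad\dist(Fy,Fb)\ge\frac{r'}{\phi(A)\phi(A^2)}.
\]
So $F$ maps $\Omega_A(x,r)$ into $(F\Omega)_{A_1}(Fx,r')$, with $A_1$ depending only on $A$ and $\phi$. The same holds for $F^{-1}$, which is quasisymmetric too, and $r\to0$ uniformly as $r'\to0$. Composing these inclusions with the one given by $(A_N)$ proves the claim.
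\end{proof}

We turn to the Carnot--Carath\'eodory ball $\Omega$, which we may take of center $0$ and radius $1$. It is contractible by the dilations. Geodesics are lifts of circular arcs (see \cite{CDPT07}), so $\partial\Omega$ is the hypersurface of revolution
\[
|z|=\frac{\sin\varphi}{\varphi},\qquad t=\frac{2\varphi-\sin2\varphi}{8\varphi^2},\qquad-\pi\le\varphi\le\pi.
\]
This profile is a regular analytic arc, and $\partial\Omega$ is smooth except at the poles $(0,\pm1/(4\pi))$. At $\varphi=\pi$, the derivatives of $|z|$ and $t$ are $-1/\pi$ and $-1/(2\pi^2)$. After a vertical translation taking the upper pole to the origin, we thus have, near the origin,
\begin{equation}\label{pole}
\Omega=\{t<\gamma(|z|)\},\qquad\gamma\text{ smooth},\quad\gamma(0)=0,\quad\gamma'(0)=1/(2\pi).
\end{equation}
The two poles are exchanged by the isometry $(\xi,\eta,t)\mapsto(\xi,-\eta,-t)$ of the centered ball.

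\begin{prop}\label{cc}
Carnot--Carath\'eodory balls satisfy $(A_{2n-1})$.
\end{prop}

\begin{proof}
Outside fixed neighborhoods of the poles, we argue as in Proposition \ref{examples} (2). So let $x=(z_0,t_0)$, with $t_0=\gamma(|z_0|)$, be close to the origin in \eqref{pole}, and let $\rho=t-\gamma(|z|)$.

Suppose first that $|z_0|\ge M_0\varrho$, with $M_0$ a large constant. On $B(0,1)$, the function $G=\rho\circ T_{x,\varrho}$ satisfies
\[
\nabla_zG=\varrho\,(u+O(\varrho/|z_0|)),\qquad\partial_tG=\varrho^2.
\]
Here $u$ is the sum of $-\gamma'(|z_0|)z_0/|z_0|$ and of a vector of length $|z_0|/2$ orthogonal to $z_0$, so $|u|\simeq1$. Hence $f=G/\varrho$ satisfies the hypothesis of Lemma \ref{graph} with a fixed $M$. This determines $\kappa$, and from now on $\varrho=Ar/\kappa$.

Suppose now that $|z_0|<M_0\varrho$. Put $\varrho'=(M_0+1)\varrho$ and rescale by $T_{(0,t_0),\varrho'}^{-1}$. The set $\Omega_A(x,r)$ becomes an open subset $V$ of $B(0,1)$, on which the Euclidean depth is bounded below in terms of $A$. In the cylinder $\{|z|\le3,\ |t|\le1\}$, the complement of the domain becomes
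\[
F=\{\gamma(\varrho'|z|)\le t_0+\varrho'^2t\}.
\]
As $t_0<\gamma(\varrho')$, we have $F\subset\{|z|<3/2\}$ for small $r$. Each nonempty horizontal slice of $F$ is a ball centered on the axis $\{z=0\}$. So the Euclidean distance to $F$ does not decrease when $z$ moves radially outwards.

By general position, a cycle of $V$ of dimension $j\le2n-2$ is homologous in $V$ to a cycle which misses the axis. Push this cycle radially to $|z|=2$, and then vertically to $t=0$. It now lies in a sphere of dimension $2n-1>j$, where it bounds. The deformation and the sphere stay in a fixed bounded set, with Euclidean depth bounded below in terms of $A$. By \eqref{comp}, they lie in the rescaled image of some $\Omega_{A'}(x,r)$.
\end{proof}

\section{Proof of Theorem \ref{ext}}\label{sec:ext}

The extension is obtained as a limit of smooth approximate extensions.

\begin{prop}\label{approx}
For $0<s<1$ and $0\le k\le m$, there are linear operators $\mathcal E_s:L^1(\Omega,E_0^k)\to C^\infty(U,E_0^k)$ which satisfy (2) and (3) of Theorem \ref{ext}, and such that $\mathcal E_s1=1$ and
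\begin{equation}\label{local}
|\mathcal E_s\omega(a)|\le C\|\omega\|_{L^\infty(\Omega\cap B(a,Cs))},\qquad a\in\Omega.
\end{equation}
The constants do not depend on $s$.
\end{prop}

Let us first derive the theorem from the proposition. We claim that $\mathcal E_s\omega\to\omega$ in the sense of distributions in $\Omega$ as $s\to0$, and we argue by induction on $k$.

Suppose that $\omega$ is left invariant. If $k=0$, then $\mathcal E_s\omega=\omega$. If $k\ge1$, then $\omega$ is closed, so $\omega=d_c\alpha$ with $\alpha$ smooth on $\He$. The induction hypothesis gives $\mathcal E_s\omega=d_c\mathcal E_s\alpha\to d_c\alpha=\omega$.

Next let $\omega$ be continuous on $\overline\Omega$, let $\psi$ be a test form in $\Omega$ and let $\varepsilon>0$. With a partition of unity, write $\psi=\sum\psi_l$, where $\sum\|\psi_l\|_{L^1}=\|\psi\|_{L^1}$ and, near the support of each $\psi_l$, the form $\omega$ is within $\varepsilon$ of a left invariant form. By \eqref{local} and the previous case,
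\[
\limsup_{s\to0}\Big|\int(\mathcal E_s\omega-\omega)\wedge\psi\Big|\lesssim\varepsilon\|\psi\|_{L^1}.
\]
This proves the claim for continuous forms. The uniform $L^1$ bound extends it to all $\omega\in L^1(\Omega)$.

Now take a countable set of bounded forms which is dense in $L^1(\Omega)$. By the $L^\infty$ bound, there is a sequence $s_j\to0$ along which $\mathcal E_{s_j}\omega$ converges weakly in $L^1(U)$ for each of them. By the $L^1$ bound, it converges weakly for every $\omega\in L^1(\Omega)$. The limit $\mathcal E\omega$ satisfies (1) by the claim, and (2) and (3) pass to weak limits. This proves Theorem \ref{ext}.

\medskip

We now construct the operators $\mathcal E_s$. Call a ball $B(v,\rho)$ \emph{admissible} if $0<\rho\le\delta_\Omega(v)/4$. Let $K$ be the nerve of the family of all admissible balls: a $k$-simplex of $K$ is a set of $k+1$ admissible balls with a common point. If $B(v,\rho)$ is a largest ball of a simplex $\sigma$, all its balls lie in the convex set $B_\sigma=B(v,3\rho)$, on which $\delta_\Omega>\rho$.

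Fix a probability measure $\mu$ with a smooth density, compactly supported in $B(0,1)$. Let $\sigma$ be an oriented simplex with balls $B(v_i,\rho_i)$, $0\le i\le k$. For $\Lambda=(\lambda_0,\dots,\lambda_k)\in B(0,1)^{k+1}$, define on the standard simplex $\Delta^k$
\[
h_\Lambda(u)=\sum_{i=0}^ku_i\,T_{v_i,\rho_i}(\lambda_i)\in B_\sigma.
\]
This is an iterated Poincar\'e cone, each of whose vertices moves in its own anisotropic ball. For a smooth Rumin $k$-form $\omega$ on $\Omega$, we average over $\Lambda$ and obtain the cochain
\[
J\omega(\sigma)=\int\Big(\int_{\Delta^k}h_\Lambda^*\,\iota\omega\Big)\,d\mu(\lambda_0)\cdots d\mu(\lambda_k).
\]

\begin{lem}\label{simplex}
The cochain $J\omega$ is defined for every distribution $\omega$ on $\Omega$, and $J(d_c\omega)=J\omega\circ\partial$. If the radii of $\sigma$ lie in $[\rho/A,\rho]$, where $\rho$ is the largest one, then, for $\omega\in L^1(\Omega)$,
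\[
|J\omega(\sigma)|\le C_A\,\rho^{w_k-Q}\int_{B_\sigma}|\omega|.
\]
\end{lem}

\begin{proof}
Similarities are affine and commute with $\iota$. By Lemma \ref{rumin} (2), we may therefore assume that $B_\sigma=B(0,3)$. The points $y_i=T_{v_i,\rho_i}(\lambda_i)$ then have smooth densities $g_i$, whose derivatives are bounded in terms of $A$, and
\[
J\omega(\sigma)=\int_{\Delta^k}\int(\iota\omega)_{\sum u_ly_l}(y_1-y_0,\dots,y_k-y_0)\prod_lg_l(y_l)\,dy\,du.
\]
For fixed $u$, choose $i$ with $u_i\ge1/(k+1)$ and replace the variable $y_i$ by $a=\sum u_ly_l$. The Jacobian factor $u_i^{-N}$ is bounded, and so are the derivatives of $y_i$ with respect to $a$. Thus $J\omega(\sigma)=\int\langle\iota\omega,c_\sigma\rangle\,da$, where $c_\sigma$ is a smooth field of $k$-vectors, compactly supported in $B(0,3)$, with derivatives bounded in terms of $A$. Since $\iota$ is a differential operator, an integration by parts gives the estimate and defines $J$ on distributions.

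For smooth forms, the identity $J(d_c\omega)=J\omega\circ\partial$ is Stokes' formula averaged over $\Lambda$. It extends to distributions by continuity.
\end{proof}

Say that a chain of $K$ is \emph{$A$-controlled at $(x,r)$} if it involves at most $A$ balls, all contained in $B(x,Ar)$ and of radius at least $r/A$, and if its coefficients have modulus at most $A$. The radii are then at most $Ar$. For such a $k$-chain $c$, Lemma \ref{simplex} gives
\begin{equation}\label{chain}
|J\omega(c)|\le C_A\,r^{w_k-Q}\int_{\Omega_{4A}(x,r)}|\omega|.
\end{equation}

\begin{lem}\label{fill}
Every reduced cycle of $K$ is a boundary. Moreover, given $R$ and $A$, there is $A^*$ such that, for $x\in\overline\Omega$ and $r\le R$, every reduced cycle of dimension less than $m$ which is $A$-controlled at $(x,r)$ bounds a chain which is $A^*$-controlled at $(x,r)$.
\end{lem}

\begin{proof}
We use the nerve theorem: the nerve of a finite family of open convex sets has the homology of their union, and this isomorphism is compatible with enlarging the family (see \cite{BKRR23}).

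A cycle of $K$ thus defines a homology class of the union $V$ of its balls. This class vanishes in a compact subset of $\Omega$. Adding finitely many admissible balls which cover that subset proves the first assertion.

If the cycle is $A$-controlled, then $V\subset\Omega_A(x,r)$, so its class vanishes in $\Omega_{A'}(x,r)$, with $A'$ given by Lemma \ref{all}. Cover $\Omega_{A'}(x,r)$ by a bounded number of balls of radius $r/(4A')$ centered in this set. These balls are admissible, and the cycle bounds in the nerve of the enlarged family. This nerve has a bounded number of vertices, so there are only finitely many possibilities for it up to isomorphism. For each of them, fix a linear right inverse of $\partial$ on the space of boundaries. This gives a filling with bounded coefficients.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Apply Lemma \ref{cover} to the function $\rho(a)=(s+\dist(a,\Omega))/100$. Keep the finitely many balls $B_i=B(a_i,r_i)$ which meet $U$, and let $L$ be their nerve. Their radii are at most some $R$ independent of $s$. Let $x_i$ be a point of $\overline\Omega$ nearest to $a_i$. Then $\dist(a_i,x_i)\le100r_i$. If $B_i$ meets $B_l$, we have $r_i\simeq r_l$ and $\dist(x_i,x_l)\lesssim r_i$. Hence a chain which is $A$-controlled at $(x_l,r_l)$ is $CA$-controlled at $(x_i,r_i)$.

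We define a chain map $\tau$ from $L$ to $K$ in dimensions $k\le m$, such that $\tau\sigma$ is $A_k$-controlled at $(x_i,r_i)$ for each vertex $i$ of a $k$-simplex $\sigma$. By Lemma \ref{all}, there is a fixed $A'$ such that every $\Omega_{A'}(x_i,r_i)$ is not empty. We send the vertex $i$ to a ball of radius $r_i/(4A')$ centered in this set. If $\tau$ is defined in dimensions less than $k$, then $\tau\partial\sigma$ is a controlled reduced cycle of dimension $k-1<m$, and we let $\tau\sigma$ be the filling given by Lemma \ref{fill}. The constants $A_k$ do not depend on $s$.

To a $k$-cochain $f$ of $L$ we associate the Whitney form (\cite{Whi57})
\[
Wf=\sum_{i_0,\dots,i_k}f(i_0,\dots,i_k)\,\Phi_{i_0}\,d\Phi_{i_1}\wedge\dots\wedge d\Phi_{i_k}.
\]
Since $\sum\Phi_i=1$ and $\sum d\Phi_i=0$ in $U$, we have $dWf=W(f\circ\partial)$ there. Put
\[
\mathcal E_s\omega=\Pi\,W(J\omega\circ\tau).
\]
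Then $\mathcal E_s1=1$ and $d_c\mathcal E_s\omega=\Pi W(J\omega\circ\tau\circ\partial)$. For $k<m$ this is $\mathcal E_sd_c\omega$, because $\tau\partial=\partial\tau$. Now let $k=m$ and let $\omega$ be closed. For each $(m+1)$-simplex $\sigma$, the cycle $\tau\partial\sigma$ is a boundary by Lemma \ref{fill}, so $J\omega(\tau\partial\sigma)=0$. Hence $\mathcal E_s\omega$ is closed, and (3) is proved.

By Lemmas \ref{cover} and \ref{rumin} (2),
\[
|\Pi(\Phi_{i_0}d\Phi_{i_1}\wedge\dots\wedge d\Phi_{i_k})|\lesssim r_{i_0}^{-w_k}.
\]
This cancels the factor $r^{w_k}$ in \eqref{chain}. As the $B_i$ have bounded overlap, there is a fixed $A$ such that
\begin{equation}\label{point}
|\mathcal E_s\omega|\lesssim r_i^{-Q}\int_{\Omega_A(x_i,r_i)}|\omega|\qquad\text{on }B_i\cap U.
\end{equation}
If $B_i$ meets $\Omega$, then $r_i\simeq s$, and \eqref{local} follows.

It remains to prove the $L^p$ bound, which is clear from \eqref{point} when $p=\infty$. For $p<\infty$, H\"older's inequality gives
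\[
\int_{B_i\cap U}|\mathcal E_s\omega|^p\le C^p\int_{\Omega_A(x_i,r_i)}|\omega|^p.
\]
So it is enough to see that the sets $\Omega_A(x_i,r_i)$ have bounded overlap. Let $y$ belong to one of them, so that $\dist(y,a_i)\lesssim r_i$. If $\dist(a_i,\Omega)\le s$, then $r_i\simeq s$. Otherwise $x_i\in\partial\Omega$, whence $r_i/A<\delta_\Omega(y)<Ar_i$. In each case $r_i$ is determined up to a bounded factor. The number of possible indices $i$ is then bounded, because the balls $B(a_i,r_i/10)$ are disjoint.
\end{proof}

\section{Proof of Theorem \ref{fail}}\label{sec:fail}

Under the dilations centered at a pole, the complement of $\Omega$ shrinks to a vertical half-line. We test \eqref{link} on forms which wind around it.

Assume that \eqref{link} holds. By \eqref{crit} and the equality $w_2+w_{2n-1}=Q$, it is invariant under similarities. We place the pole at the origin as in \eqref{pole}. Then \eqref{link} holds with the same constant on all the domains $\Omega^r=T_{0,r}^{-1}\Omega$. For small $r$, the part of $\Omega^r$ in the cylinder $Z=\{|z|\le2,\ 1\le t\le4\}$ is defined by $r^2t<\gamma(r|z|)$. So there are positive constants $c_1$ and $C_1$ such that
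\begin{equation}\label{tube}
Z\cap\{|z|\ge C_1r\}\subset Z\cap\Omega^r\subset\{|z|>c_1r\}.
\end{equation}

Let $\beta$ be the pull-back by $(z,t)\mapsto z/|z|$ of the volume form of $S^{2n-1}$, normalized to have integral $1$. It is closed on $\{z\neq0\}$, and invariant under dilations and vertical translations. Let $\chi=\chi_1(|z|)\chi_2(t)$ be a smooth function supported in $Z$, with $\chi_1=1$ on $[0,1]$ and $\chi_2=1$ on $[2,3]$. By \eqref{tube}, the form
\[
\alpha=\Pi(\chi\beta)
\]
is smooth on $\Omega^r$. Choose also $g_1\in C_c^\infty((1,2))$ and $g_2\in C_c^\infty((2,3))$, both of integral $1$. For $C_1r\le\rho\le1/2$, put
\[
\psi_\rho=\rho^{-1}g_1(|z|/\rho)\,g_2(t)\,d|z|\wedge dt,\qquad\Psi_\rho=\Pi\psi_\rho.
\]
These forms are closed and compactly supported in $\Omega^r$.

\begin{lem}\label{test}
Let $\nu=w_{2n-1}-2n/q$. Uniformly in $r$ and $\rho$:
\begin{enumerate}
\item $\left|\int\alpha\wedge\Psi_\rho\right|=1$;
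\item $|d_c\alpha|\lesssim|z|^{1-2n}$;
\item $\|\Psi_\rho\|_{L^{q'}}\lesssim\rho^{\nu}$.
\end{enumerate}
\end{lem}

\begin{proof}
Near the support of $\psi_\rho$ we have $\chi=1$, so that $\iota\alpha=\beta-dh\beta$. Also $\iota\Psi_\rho=\psi_\rho-dh\psi_\rho$. By Lemma \ref{rumin} (3) and Stokes' formula, $\int\alpha\wedge\Psi_\rho=\int\beta\wedge\psi_\rho=\pm1$.

Estimate (2) is clear for $|z|\ge1$. For $|z|<1$, we have $d_c\alpha=\Pi(\chi_2'(t)\,dt\wedge\beta)$. To estimate this form at a point $(z_0,t_0)$, pull it back by $T_{(0,t_0),|z_0|}$. It becomes
\[
|z_0|^2\,\Pi\big(\chi_2'(t_0+|z_0|^2t)\,dt\wedge\beta\big),
\]
which is $O(|z_0|^2)$ on $\{|z|=1,\ t=0\}$. Since $w_{2n}=2n+1$, Lemma \ref{rumin} (2) gives (2).

In the same way, the pull-back of $\psi_\rho$ by $T_{(0,t_0),\rho}$ is $\rho^2g_1(|z|)g_2(t_0+\rho^2t)\,d|z|\wedge dt$, whence $|\Psi_\rho|\lesssim\rho^{2-w_2}$. The support of $\Psi_\rho$ has volume $O(\rho^{2n})$, and $2-w_2+2n/q'=\nu$.
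\end{proof}

The form $d_c\alpha$ vanishes outside $Z$. By \eqref{tube} and Lemma \ref{test} (2),
\begin{equation}\label{norm}
\|d_c\alpha\|_{L^p(\Omega^r)}^p\lesssim\int_{c_1r}^2u^{(2n-1)(1-p)}\,du.
\end{equation}
Taking $\rho=C_1r$ in \eqref{link}, we obtain
\[
1\lesssim\big(r^{\nu}+r^{\nu+2n/p-2n+1}\big)\log(1/r).
\]
The second exponent equals $w_{2n-1}-(2n-1)+2n(1/p-1/q)$, which is positive. The first is $2n(1-1/q)$ if $n\ge2$, and $2(1-1/p)$ if $n=1$. Letting $r\to0$ gives a contradiction, except when $n=p=1$.

In that last case $q=2$ and $\nu=0$, and \eqref{norm} is bounded. Let $\Psi$ be the mean of the forms $\Psi_\rho$ over the $\ell\simeq\log(1/r)$ powers of $2$ in $[C_1r,1/2]$. Their supports are disjoint, so $\|\Psi\|_{L^2}\lesssim\ell^{-1/2}$. The integrals $\int\alpha\wedge\Psi_\rho$ all have the same sign, so $|\int\alpha\wedge\Psi|=1$. This again contradicts \eqref{link}, and Theorem \ref{fail} is proved.

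\section{Proof of the Main Theorem}\label{sec:main}

Suppose that $\Omega$ satisfies $(A_m)$ and that $k\le m$. Choose $R$ with $\overline\Omega\subset B(0,R)$. By Theorem \ref{ext}, a closed form of $L^p(\Omega,E_0^k)$ extends to a closed form on $B(0,\lambda R)$ with comparable norm. Theorem \ref{bfp} then gives $(P_k)$, including the case $p=1$ when $k\le2n$. In degree $N$ every form is closed, so extension by zero gives $(P_N)$ on any bounded domain. The Sobolev inequalities follow by duality:

\begin{lem}\label{dual}
Let $\Omega$ be a bounded domain whose homology vanishes. Then $(P_{N+1-k})$ with exponents $(q',p')$ implies $(S_k)$ with exponents $(p,q)$.
\end{lem}

Note that $(q',p')$ is critical in degree $N+1-k$ exactly when $(p,q)$ is critical in degree $k$.

\begin{proof}
Let $\omega\ne0$ be as in $(S_k)$. By Poincar\'e duality, $\omega=d_c\alpha_0$ for some $\alpha_0\in C_c^\infty(\Omega,E_0^{k-1})$. Let $X=d_cC_c^\infty(\Omega,E_0^{k-2})$, with $X=0$ if $k=1$. By the Hahn--Banach theorem, the distance in $L^q$ from $\alpha_0$ to $X$ is bounded by a constant times the supremum of $|\int\alpha_0\wedge\zeta|$ over the closed forms $\zeta$ in the unit ball of $L^{q'}(\Omega,E_0^{N+1-k})$. Each such $\zeta$ is equal to $d_c\zeta'$ with $\|\zeta'\|_{L^{p'}}\lesssim1$. Therefore
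\[
\Big|\int\alpha_0\wedge\zeta\Big|=\Big|\int\omega\wedge\zeta'\Big|\lesssim\|\omega\|_{L^p},
\]
and some element of $\alpha_0+X$ is the required primitive.
\end{proof}

Kor\'anyi balls are convex with smooth boundary. Hence Propositions \ref{examples} and \ref{cc} give all the positive assertions of the Main Theorem.

For the negative assertions in (3), let $\alpha$ and $\Psi$ be as in Theorem \ref{fail}, with $d_c\alpha\in L^p$. Since $\Omega$ is contractible, $\Psi=d_c\zeta$ with $\zeta\in C_c^\infty(\Omega,E_0^1)$, and
\[
\int\alpha\wedge\Psi=\pm\int d_c\alpha\wedge\zeta.
\]
If $(S_2)$ held with exponents $(q',p')$, we could choose $\zeta$ with $\|\zeta\|_{L^{p'}}\lesssim\|\Psi\|_{L^{q'}}$, and \eqref{link} would follow. The same identity shows that $\int\alpha\wedge\Psi$ is unchanged when $\alpha$ is replaced by another primitive of $d_c\alpha$. So $(P_{2n})$ also implies \eqref{link}. By Theorem \ref{fail}, both inequalities fail.

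Finally, we show that $(P_1)$ implies \eqref{dens}, by a standard iteration (compare \cite{HKT08}). Let $x\in\Omega$, $V(r)=|\Omega\cap B(x,r)|$ and $f=\max(r-\dist(x,\cdot),0)$. Applying $(P_1)$ to $d_cf$ gives a constant $b$ with $\|f-b\|_{L^q(\Omega)}\lesssim V(r)^{1/p}$. For $r$ less than some $r_0$ independent of $x$, the function $f$ vanishes on at least half of $\Omega$. Thus $|b|\lesssim V(r)^{1/p}$, and
\[
r\,V(r/2)^{1/q}\lesssim\|f\|_{L^q(\Omega)}\lesssim V(r)^{1/p}.
\]
With $v(r)=r^{-Q}V(r)$, this reads $v(r/2)\le Cv(r)^{q/p}$. If $Cv(r)^{q/p-1}\le1/2$ for some $r\le r_0$, then $v(2^{-j}r)\to0$, which is impossible at an interior point $x$. Hence $v$ is bounded below on $(0,r_0]$, uniformly in $x$, and \eqref{dens} follows. This completes the proof of the Main Theorem.

\begin{thebibliography}{BKRR23}

\bibitem[AC90]{AC90} M. Andersson and H. Carlsson, \emph{On Varopoulos' theorem about zero sets of $H^p$-functions}, Bull. Sci. Math. \textbf{114} (1990).

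\bibitem[BFP20]{BFP20} A. Baldi, B. Franchi and P. Pansu, \emph{$L^1$-Poincar\'e inequalities for differential forms on Euclidean spaces and Heisenberg groups}, Adv. Math. \textbf{366} (2020).

\bibitem[BFP22]{BFP22} A. Baldi, B. Franchi and P. Pansu, \emph{Poincar\'e and Sobolev inequalities for differential forms in Heisenberg groups and contact manifolds}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[BFP24]{BFP24} A. Baldi, B. Franchi and P. Pansu, \emph{Primitives of volume forms in Carnot groups}, preprint, 2024.

\bibitem[BKRR23]{BKRR23} U. Bauer, M. Kerber, F. Roll and A. Rolle, \emph{A unified view on the functorial nerve theorem and its variations}, Expo. Math. \textbf{41} (2023).

\bibitem[CD18]{CD18} P. Charpentier and Y. Dupain, \emph{Zeros sets of $H^p$ functions in lineally convex domains of finite type in $\mathbb C^n$}, arXiv preprint, 2018.

\bibitem[CDPT07]{CDPT07} L. Capogna, D. Danielli, S. D. Pauls and J. T. Tyson, \emph{An introduction to the Heisenberg group and the sub-Riemannian isoperimetric problem}, Birkh\"auser, 2007.

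\bibitem[CM10]{CM10} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010).

\bibitem[FLW95]{FLW95} B. Franchi, G. Lu and R. L. Wheeden, \emph{Representation formulas and weighted Poincar\'e inequalities for H\"ormander vector fields}, Ann. Inst. Fourier \textbf{45} (1995).

\bibitem[GN96]{GN96} N. Garofalo and D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. \textbf{49} (1996).

\bibitem[GN98]{GN98} N. Garofalo and D.-M. Nhieu, \emph{Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot--Carath\'eodory spaces}, J. Anal. Math. \textbf{74} (1998).

\bibitem[GS24]{GS24} F. Gmeineder and S. Schiffer, \emph{Extensions of divergence-free fields in $L^1$-based function spaces}, preprint, 2024.

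\bibitem[HKT08]{HKT08} P. Haj{\l}asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. \textbf{254} (2008).

\bibitem[HLZ12]{HLZ12} R. Hiptmair, J. Li and J. Zou, \emph{Universal extension for Sobolev spaces of differential forms and applications}, J. Funct. Anal. \textbf{263} (2012).

\bibitem[IL93]{IL93} T. Iwaniec and A. Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. \textbf{125} (1993).

\bibitem[Jer86]{Jer86} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986).

\bibitem[Jon81]{Jon81} P. W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. \textbf{147} (1981).

\bibitem[MM05]{MM05} R. Monti and D. Morbidelli, \emph{Regular domains in homogeneous groups}, Trans. Amer. Math. Soc. \textbf{357} (2005).

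\bibitem[Pan16]{Pan16} P. Pansu, \emph{Submanifolds and differential forms on Carnot manifolds, after M. Gromov and M. Rumin}, arXiv:1604.06333.

\bibitem[Rum94]{Rum94} M. Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. \textbf{39} (1994).

\bibitem[Rum99]{Rum99} M. Rumin, \emph{Differential geometry on C-C spaces and application to the Novikov--Shubin numbers of nilpotent Lie groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999).

\bibitem[Sch22]{Sch22} S. Schiffer, \emph{$L^\infty$-truncation of closed differential forms}, Calc. Var. Partial Differential Equations \textbf{61} (2022).

\bibitem[Var80]{Var80} N. Th. Varopoulos, \emph{Zeros of $H^p$ functions in several complex variables}, Pacific J. Math. \textbf{88} (1980).

\bibitem[Whi57]{Whi57} H. Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

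\end{thebibliography}

\end{document}
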